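\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\oct}{\mathrm{Oct}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\xbf}{\mathbf{x}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Bcal}{\mathcal{B}}

\begin{document}

\title{Uniform sets and quasirandom Cayley hypergraphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Castro-Silva proved that a subset of a finite abelian group is Gowers uniform of degree~$d$ if and only if its $k$-uniform Cayley hypergraph is quasirandom of order~$d$, for any $k>d$ and with polynomial bounds.
We give a short, self-contained proof by induction on~$d$, in which the difficult direction comes from taking a power of one positive semidefinite matrix.
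The argument also lowers the degree of the polynomial bound from $2^{(d+2)(2d+2)^k}$ to $2^{d+1}k^d$.
\end{abstract}

\section{Introduction}

There are many ways to test whether a given combinatorial object looks random.
The theory of quasirandomness, which took shape in the work of Chung, Graham and Wilson on graphs~\cite{CGW}, asks which of these tests are equivalent.
This paper concerns one test for hypergraphs, one test for subsets of abelian groups, and the theorem which links them.

\subsubsection*{Discrepancy of hypergraphs}

We identify a $k$-uniform hypergraph, or $k$-graph, on a finite set~$V$ with its symmetric indicator function $H: V^k \to \{0,1\}$, allowing repeated vertices in an edge.
Its density~$\delta$ is the mean of this function.
For $1\leq d<k$, the \emph{$d$-discrepancy} of~$H$ is
$$\disc_d(H) = \max_{(S_B)} \Bigg| \Exp_{\xbf\in V^k} \big(H(\xbf)-\delta\big) \prod_{B\in\binom{[k]}{d}} S_B(\xbf_B) \Bigg|,$$
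where $\xbf_B = (x_i)_{i\in B}$ and each $S_B$ ranges over the indicator functions of subsets of~$V^B$.
When $\disc_d(H)\leq\varepsilon$, one calls $H$ \emph{$\varepsilon$-quasirandom of order~$d$}.
Equivalent forms of this property, in terms of subgraph counts, were found by Towsner~\cite{Towsner}; see also~\cite{ACHPS}.

\subsubsection*{Uniformity of additive sets}

Let $G$ be a finite abelian group.
The \emph{uniformity norms} of Gowers~\cite{Gowers} are given, for $f: G\to\R$, by
$$\|f\|_{U^{d+1}}^{2^{d+1}} = \Exp_{x,h_1,\dots,h_{d+1}\in G} \prod_{\omega\in\{0,1\}^{d+1}} f(x+\omega_1h_1+\dots+\omega_{d+1}h_{d+1}).$$
A set $A\subseteq G$ of density $\delta = |A|/|G|$, which we again identify with its indicator function, is \emph{$\varepsilon$-uniform of degree~$d$} when $\|A-\delta\|_{U^{d+1}}\leq\varepsilon$.

\subsubsection*{Our result: a short route between the two notions}

The \emph{Cayley hypergraph} of $A$ is the $k$-graph on~$G$ defined by
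$$\Gamma^{(k)}_A(x_1,\dots,x_k) = A(x_1+\dots+x_k).$$
It has the same density as~$A$.
Aigner-Horev and H\`an~\cite{AH} showed that $A$ is uniform of degree~$1$ precisely when $\Gamma^{(k)}_A$ is quasirandom of order~$1$, and Castro-Silva~\cite[Theorem~1]{CS} extended this to every degree.
We reprove his theorem in the following stronger form.

\begin{thm}\label{thm:main}
Let $A$ be a subset of a finite abelian group, let $k>d\geq1$ be integers and let $0<\varepsilon<1$.
\begin{itemize}
\item[$(i)$] If $A$ is $\varepsilon$-uniform of degree~$d$, then $\disc_d\big(\Gamma^{(k)}_A\big)\leq\varepsilon$.
\item[$(ii)$] If $\disc_d\big(\Gamma^{(k)}_A\big)\leq\varepsilon$, then $A$ is $2\varepsilon^{c}$-uniform of degree~$d$, where $c = 1/(2^{d+1}k^d)$.
\end{itemize}
\end{thm}

The statement in~\cite{CS} has $c = 2^{-(d+2)(2d+2)^k}$.
It follows from Theorem~\ref{thm:main}, because $2^{d+1}k^d \leq 2^{(d+1)k} \leq 2^{(d+2)(2d+2)^k}$.
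For example, when $d=2$ and $k=4$ the value of $1/c$ drops from $2^{5184}$ to~$128$.

Part~$(i)$ is a standard use of the Cauchy--Schwarz inequality, and the substance lies in part~$(ii)$.
The only earlier proof for general $d$ and $k$ that we know of is that of~\cite{CS}.
It runs an algorithm which produces a sequence of systems of linear forms, and attaches a seminorm to each system.
Consecutive seminorms are compared by means of the generalized von Neumann theorem of Green and Tao, which requires keeping every system in normal form, and a recurrence bounds the number of steps.

Our proof uses none of these ingredients.
By induction on~$d$, each multiplicative derivative of $f = A-\delta$ correlates with a structured function of lower order.
We place these functions on the diagonals of a matrix~$T$, and check that $(T^*T)^{\lfloor k/2\rfloor}f$ witnesses the discrepancy of~$\Gamma^{(k)}_A$.

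Matrices of this kind are not new.
They underlie the `order increment principle' of Candela, Gonz\'alez-S\'anchez and Szegedy~\cite{CGS}, who use their eigenvectors to decompose functions, building on work of Szegedy~\cite{Szegedy}.
The idea of building structured functions inductively, with coefficients of lower order, is also behind Tao's uniformly almost periodic functions~\cite{Tao}.
What we add is the observation that each application of~$T$ makes room for one more summand in $x_1+\dots+x_k$ (Lemma~\ref{lem:step}).

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:prelim} and~\ref{sec:main}.
For completeness, Section~\ref{sec:equiv} deduces from it the other result of~\cite{CS}, a list of seven equivalent properties.

\section{Preliminaries: derivatives and products}
\label{sec:prelim}

\subsection{Notation}

All functions are real-valued, and \emph{$1$-bounded} means taking values in $[-1,1]$.
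For functions on~$G$ we put $\langle f,g\rangle = \Exp_x f(x)g(x)$ and $\|f\|_2^2 = \langle f,f\rangle$.
The sum of the entries of a tuple~$\xbf$ is denoted~$\Sigma\xbf$.

We write $\Delta_hf(x) = f(x)f(x+h)$ and abbreviate $Q_d(f) = \|f\|_{U^{d+1}}^{2^{d+1}}$.
Directly from the definition,
\begin{equation}\label{eq:rec}
Q_0(f) = (\Exp f)^2 \qquad\text{and}\qquad Q_d(f) = \Exp_h Q_{d-1}(\Delta_hf) \quad\text{for } d\geq1.
\end{equation}
The quantity $Q_d(f)$ is nonnegative, is unchanged by translating~$f$, and is at most~$1$ if $f$ is $1$-bounded.

\subsection{Products of low order}

\begin{definition}[$d$-products]
Let $k\geq1$ and $d\geq0$.
A \emph{$d$-product} on $G^k$ is a function of the form
$$P(\xbf) = \prod_{B\subseteq[k],\ |B|\leq d} u_B(\xbf_B), \qquad u_B: G^B\to[-1,1].$$
In particular, the $0$-products are the constants in $[-1,1]$.
\end{definition}

Multiplying two $d$-products, translating a variable, or fixing the value of a variable again gives a $d$-product.

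If $H$ is a $k$-graph on~$G$ of density~$\delta$ and $1\leq d<k$, then every $d$-product~$P$ satisfies
\begin{equation}\label{eq:signs}
\big|\Exp_{\xbf} \big(H(\xbf)-\delta\big)P(\xbf)\big| \leq 2^{\binom{k}{d}}\disc_d(H).
\end{equation}
To see this, absorb each factor with $|B|<d$ into one with $|B|=d$.
The expectation is linear in each of the $\binom{k}{d}$ remaining functions~$u_B$, so its absolute value is maximized by $\pm1$-valued functions.
Write each of these as a difference of two indicator functions and expand.

\section{Uniformity and Cayley hypergraphs}
\label{sec:main}

Both parts of Theorem~\ref{thm:main} are proved by induction on~$d$, using~\eqref{eq:rec}.

\subsection{Proof that uniformity implies small discrepancy}

\begin{proof}[Proof of Theorem~\ref{thm:main}$(i)$]
We show that, for $k>d\geq0$, every $f: G\to\R$ and every $d$-product~$P$ on~$G^k$ satisfy
\begin{equation}\label{eq:easy}
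\big|\Exp_{\xbf\in G^k} f(\Sigma\xbf)P(\xbf)\big|^{2^{d+1}} \leq Q_d(f).
\end{equation}
Part~$(i)$ is the case where $f = A-\delta$ and $P$ is a product of indicator functions.

For $d=0$ the claim is clear.
For $d\geq1$, denote points of $G^k$ by $(\xbf,y)\in G^{k-1}\times G$ and write $P(\xbf,y) = P'(\xbf)R_y(\xbf)$, where $R_y$ collects the factors with $k\in B$.
Each $R_y$ is a $(d-1)$-product on $G^{k-1}$.
Since $|P'|\leq1$, the Cauchy--Schwarz inequality in~$\xbf$ gives
$$\big|\Exp_{\xbf,y} f(\Sigma\xbf+y)P(\xbf,y)\big|^2
\leq \Exp_{y,h}\Big[\Exp_{\xbf} \Delta_hf(\Sigma\xbf+y)\,R_y(\xbf)R_{y+h}(\xbf)\Big].$$
Raise both sides to the power~$2^d$.
By Jensen's inequality and the induction hypothesis for $\Delta_hf(\,\cdot+y)$, the result is at most $\Exp_h Q_{d-1}(\Delta_hf) = Q_d(f)$.
\end{proof}

\subsection{Proof that small discrepancy implies uniformity}

\subsubsection{Split functions}

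In view of~\eqref{eq:signs}, we look for a function of the following kind which correlates with $A-\delta$.

\begin{definition}[Split functions]
For $k\geq1$ and $d\geq0$, let $\Ccal^k_d$ be the set of functions $g: G\to\R$ such that $g(x_1+\dots+x_k)$ is a convex combination of $d$-products on~$G^k$, that is, the mean of a random $d$-product.
\end{definition}

The model example is $(-1)^p$ for a polynomial~$p$ of degree~$d$ on~$\mathbb{F}_2^n$, since each monomial of $p(x_1+\dots+x_k)$ involves at most $d$ of the vectors~$x_i$.
We need three immediate facts:
\begin{itemize}
\item[(a)] $\Ccal^k_d$ is closed under translations (translate $x_1$);
\item[(b)] $\Ccal^{k+1}_d\subseteq\Ccal^k_d$ (set $x_{k+1}=0$);
\item[(c)] if $d\geq1$, then $\Ccal^1_d$ contains every $1$-bounded function.
\end{itemize}

\subsubsection{Gaining one summand}

\begin{lem}\label{lem:step}
Let $j,d\geq1$, and let $g_h\in\Ccal^j_{d-1}$ for each $h\in G$.
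Define a linear operator $T$ on $\R^G$ by
\begin{equation}\label{eq:T}
T\phi(x) = \Exp_h g_h(x)\,\phi(x+h).
\end{equation}
Then $T$ and its adjoint $T^*$ both map $\Ccal^j_d$ into $\Ccal^{j+1}_d$.
\end{lem}

\begin{proof}
Let $\phi\in\Ccal^j_d$.
For $(\xbf,y)\in G^j\times G$, the substitution $h = z-y$ removes the new summand~$y$ from the argument of~$\phi$:
\begin{equation}\label{eq:subst}
T\phi(\Sigma\xbf+y) = \Exp_z \big[\, g_{z-y}(\Sigma\xbf+y)\,\phi(\Sigma\xbf+z)\,\big].
\end{equation}
Fix~$z$.
By~(a), the function $\xbf\mapsto\phi(\Sigma\xbf+z)$ is the mean of a random $d$-product $P(\xbf)$.
Likewise, for each~$y$, the function $\xbf\mapsto g_{z-y}(\Sigma\xbf+y)$ is the mean of a random $(d-1)$-product
$$R_y(\xbf) = \prod_{B\subseteq[j],\ |B|\leq d-1} u_{B,y}(\xbf_B).$$
Sample $P$ and all the $R_y$ independently.
Each $u_{B,y}(\xbf_B)$ is a $1$-bounded function of the at most $d$ variables $(\xbf_B,y)$.
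Hence $(\xbf,y)\mapsto R_y(\xbf)P(\xbf)$ is a random $d$-product on $G^{j+1}$, and its mean is the bracket in~\eqref{eq:subst}.
Averaging over~$z$ shows that $T\phi\in\Ccal^{j+1}_d$.

The adjoint is $T^*\phi(x) = \Exp_h g_{-h}(x+h)\,\phi(x+h)$.
This has the form~\eqref{eq:T}, with coefficients $g_{-h}(\,\cdot+h)$ which lie in $\Ccal^j_{d-1}$ by~(a), so the same conclusion holds for~$T^*$.
\end{proof}

\subsubsection{The induction on the degree}

\begin{lem}\label{lem:corr}
Let $k\geq2$ and $d\geq0$.
For every $1$-bounded $f: G\to\R$ there is $g\in\Ccal^k_d$ with $\langle f,g\rangle\geq Q_d(f)^{k^d}$.
\end{lem}

Let us first see that this finishes the proof of the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}$(ii)$]
Apply Lemma~\ref{lem:corr} to $f = A-\delta$.
As $g(\Sigma\xbf)$ is a convex combination of $d$-products, inequality~\eqref{eq:signs} gives
$$\|f\|_{U^{d+1}}^{2^{d+1}k^d} \leq \langle f,g\rangle
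= \Exp_{\xbf\in G^k}\big(\Gamma^{(k)}_A(\xbf)-\delta\big)\,g(\Sigma\xbf) \leq 2^{\binom{k}{d}}\varepsilon.$$
Now take roots and use $\binom{k}{d}\leq k^d$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:corr}]
For $d=0$, take the constant function $g = \Exp f$.
Let $d\geq1$.
By induction, for every $h\in G$ there is $g_h\in\Ccal^k_{d-1}$ with $\langle\Delta_hf,g_h\rangle\geq Q_{d-1}(\Delta_hf)^{k^{d-1}}$.
Define $T$ by~\eqref{eq:T}.
By Cauchy--Schwarz, Jensen's inequality and~\eqref{eq:rec},
\begin{equation}\label{eq:large}
\|Tf\|_2 \geq \langle f,Tf\rangle = \Exp_h\langle\Delta_hf,g_h\rangle \geq Q_d(f)^{k^{d-1}}.
\end{equation}

Put $m = \lfloor k/2\rfloor$ and
$$g = (T^*T)^mf.$$
We have $f\in\Ccal^1_d$ by~(c), and $g_h\in\Ccal^j_{d-1}$ for all $j\leq k$ by~(b).
Applying Lemma~\ref{lem:step} with $j = 1,\dots,2m$ therefore gives $g\in\Ccal^{2m+1}_d\subseteq\Ccal^k_d$.

Finally, let $a_i$ be the coordinates of~$f$ in an orthonormal eigenbasis of $T^*T$, and let $\lambda_i\geq0$ be the corresponding eigenvalues.
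Since $\sum_i a_i^2 = \|f\|_2^2\leq1$, Jensen's inequality (with any missing weight placed at $\lambda=0$) gives
$$\langle f,g\rangle = \sum_i a_i^2\lambda_i^m \geq \Big(\sum_i a_i^2\lambda_i\Big)^m = \|Tf\|_2^{2m} \geq Q_d(f)^{k^d}.$$
The last step uses~\eqref{eq:large}, together with $2m\leq k$ and $Q_d(f)\leq1$.
\end{proof}

\section{Recovering the Equivalence Theorem}
\label{sec:equiv}

Castro-Silva combines his theorem with a quantitative form of Towsner's to obtain a list of equivalent properties.
We include a direct derivation of this list.
The techniques in this section are known, and are not needed for Theorem~\ref{thm:main}.

The hypergraphs $F$ to be counted have $k$-element sets as edges, and $e(F)$ is the number of these sets.
For a symmetric function $W: V^k\to\R$, put $t(F,W) = \Exp_{\xbf\in V^{V(F)}}\prod_{e\in E(F)}W(\xbf_e)$.
One calls $F$ \emph{$d$-linear} if distinct edges share at most $d$ vertices, and \emph{$(d+1)$-simple} if every edge has a $(d+1)$-subset lying in no other edge.

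\begin{definition}[Doubled hypergraphs]
Let $\Bcal$ be a nonempty family of proper subsets of~$[k]$.
For $\sigma\in\{0,1\}^{\Bcal}$, let $\sigma_j$ be the restriction of $\sigma$ to $\{B\in\Bcal: j\notin B\}$.
The $k$-partite $k$-graph $\M_{\Bcal}$ is formed by the $2^{|\Bcal|}$ edges $e_\sigma = \{(1,\sigma_1),\dots,(k,\sigma_k)\}$.
\end{definition}

The family $\Bcal = \binom{[k]}{d}$ gives Towsner's hypergraph $\M^{(k)}_d$.
It is $d$-linear, because if $\sigma(B)\neq\tau(B)$ then $e_\sigma$ and $e_\tau$ differ in every position outside~$B$.
The family $\Bcal = \{[k]\setminus\{j\}: j\leq d+1\}$ gives the \emph{squashed octahedron} $\oct^{(k)}_{d+1}$.
It is $(d+1)$-simple, because an edge is determined by its first $d+1$ vertices.

The first inequality of the next lemma is the usual doubling argument~\cite{Towsner, ACHPS}.
The second is modelled on Hatami's Hanner inequality for hypergraph norms~\cite{Hatami}.

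\begin{lem}\label{lem:double}
Let $M = \M_{\Bcal}$ and $N = 2^{|\Bcal|}$.
For every $k$-graph $H$ on $V$ of density~$\delta$ and all $1$-bounded functions $u_B$ on $V^B$,
$$\Big|\Exp_{\xbf}\big(H(\xbf)-\delta\big)\prod_{B\in\Bcal}u_B(\xbf_B)\Big|^N \leq t(M,H-\delta) \leq 2^N\big(t(M,H)-\delta^N\big).$$
\end{lem}

\begin{proof}
Order the vertices of each edge by position, so that $t(M,W)$ makes sense for every $W: V^k\to\R$.
Given such functions $W_\sigma$, let $\Lambda = \Exp_{\xbf}\prod_\sigma W_\sigma(\xbf_{e_\sigma})$.
Fix $B\in\Bcal$ and condition on the variables in the positions $j\in B$.
The edges with $\sigma(B)=0$ and those with $\sigma(B)=1$ then use disjoint sets of free variables, and flipping $\sigma(B)$ exchanges these two halves.
Cauchy--Schwarz gives $\Lambda^2\leq\Lambda_0\Lambda_1$, where $\Lambda_a\geq0$ is obtained from $\Lambda$ by using the functions of the half $\sigma(B)=a$ on both halves.
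In particular $t(M,W)\geq0$ for all~$W$, and doing this for each $B$ in turn yields
\begin{equation}\label{eq:GCS}
|\Lambda|^N \leq \prod_\sigma t(M,W_\sigma).
\end{equation}

For the first inequality, take $W_0 = H-\delta$, take $W_\sigma(\xbf) = u_B(\xbf_B)$ when $\sigma$ is the indicator of $\{B\}$, and take $W_\sigma = 1$ otherwise.
The edge carrying $u_B$ agrees with $e_0$ in the positions of~$B$, so $\Lambda$ is the expectation in the statement and~\eqref{eq:GCS} gives the claim.

For the second, note that~\eqref{eq:GCS} with all but one function equal to~$1$ gives $t(M,W)\geq(\Exp W)^N$.
Thus $t(M,H)\geq\delta^N = t(M,\delta)$ and $t(M,H+\delta)\geq(2\delta)^N$.
Expand $t(M,H+\delta)+t(M,H-\delta)$ by multilinearity.
The terms with an odd number of factors~$\delta$ cancel, and each of the $2^N$ remaining terms is at most $t(M,H)$ by~\eqref{eq:GCS}.
Hence $(2\delta)^N+t(M,H-\delta)\leq2^N t(M,H)$.
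\end{proof}

Below, \emph{polynomially equivalent} means that, for some $K = K(k,d)$ and all $\varepsilon\in(0,1]$, any one of the properties with parameter $\varepsilon^K/K$ implies all the others with parameter~$\varepsilon$.

\begin{thm}[Equivalence Theorem, Castro-Silva~\cite{CS}]
Fix $k>d\geq1$.
For a subset $A$ of density~$\delta$ in a finite abelian group, and $\Gamma = \Gamma^{(k)}_A$, these properties are polynomially equivalent:
\begin{itemize}
\item[$(i)$] $\|A-\delta\|_{U^{d+1}}\leq c_1$.
\item[$(ii)$] $t\big(\M^{(k)}_d,\Gamma\big)\leq\delta^{N}+c_2$, where $N = 2^{\binom{k}{d}}$.
\item[$(iii)$] $\disc_d(\Gamma)\leq c_3$.
\item[$(iv)$] $|t(F,\Gamma)-\delta^{e(F)}|\leq e(F)c_4$ for every $d$-linear $k$-graph $F$.
\item[$(v)$] $|t(F,\Gamma)-\delta^{e(F)}|\leq e(F)c_5$ for every $(d+1)$-simple $k$-graph $F$.
\item[$(vi)$] $t\big(\oct^{(k)}_{d+1},\Gamma\big)\leq\delta^{2^{d+1}}+c_6$.
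\item[$(vii)$] $t\big(\oct^{(k)}_{d+1},\Gamma-\delta\big)\leq c_7$.
\end{itemize}
\end{thm}

In the language of~\cite{CS}, the left-hand side of $(ii)$ is the density of patterns of type $\Phi_{k,d}$ in~$A$, and that of $(vii)$ is the $(d+1)$-deviation of~$\Gamma$.

\begin{proof}
Theorem~\ref{thm:main} gives $(i)\Leftrightarrow(iii)$.
We have $t\big(\oct^{(k)}_{d+1},\Gamma-\delta\big) = Q_d(A-\delta)$, as one sees by taking $h_j$ to be the difference of the two variables in position $j\leq d+1$.
This gives $(i)\Leftrightarrow(vii)$.
The implications $(v)\Rightarrow(iv)\Rightarrow(ii)$ and $(v)\Rightarrow(vi)$ are specializations, and Lemma~\ref{lem:double} gives $(ii)\Rightarrow(iii)$ and $(vi)\Rightarrow(vii)$.

It remains to show $(i)\Rightarrow(v)$, for which we telescope as in~\cite{CS}.
If $F$ is $(d+1)$-simple with edges $e_1,\dots,e_r$, then
$$t(F,\Gamma)-\delta^r = \sum_{i=1}^r \delta^{i-1}\Exp_{\xbf}\Big[(A-\delta)(\Sigma\xbf_{e_i})\prod_{\ell>i}A(\Sigma\xbf_{e_\ell})\Big].$$
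In the $i$-th term, fix all variables outside a $(d+1)$-subset of $e_i$ which lies in no other edge.
The first factor becomes a translate of $A-\delta$ evaluated at the sum of the $d+1$ free variables, and the other factors form a $d$-product.
By~\eqref{eq:easy} the term has absolute value at most~$c_1$, so $(v)$ holds with $c_5 = c_1$.
\end{proof}

\end{document}
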